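\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\wconv}{\overline{\conv}^{\,\mathrm{w*}}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
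\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily James' Theorem for angle-bounded monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By theorems of James and Saint Raymond, a function whose subdifferential is surjective has relatively weakly compact sublevel sets. We prove the corresponding theorem for all 3-cyclically monotone operators, and more generally for the angle-bounded operators of Br\'ezis and Browder, in an arbitrary Banach space. In particular, if such an operator is surjective and its domain has an interior point, then the space is reflexive. Monotonicity alone does not suffice, even for linear isomorphisms. In that case $X^{**}/X$ is isomorphic to a Hilbert space, and every Hilbert space occurs.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
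Primary 47H05, 46A50; Secondary 46B10, 46B70, 47H30, 47J20

\noindent{\bfseries Keywords:} Angle-bounded operator, cyclic monotonicity, Fitzpatrick function, Hammerstein equation, James' Theorem, monotone operator, reflexivity, sum theorem, weak compactness.

\section{Introduction}

In all that follows, $X$ is a real Banach space with dual $X^*$ and closed unit ball $B_X$. We regard $X$ as a subspace of $X^{**}$, and we write every duality pairing as $\scal{\cdot}{\cdot}$, in either order. The graph, domain and range of a set-valued operator $A\colon X\To X^*$ are $\gra A$, $\dom A$ and $\ran A$. The operator is \emph{monotone} if $\scal{x-y}{x^*-y^*}\geq0$ for all $(x,x^*),(y,y^*)\in\gra A$, and \emph{maximally monotone} if moreover it has no proper monotone extension. For $x^*\in X^*$ and $\eps\geq0$, put
\begin{equation}\label{e:L}
L_A(x^*,\eps)=\menge{x^{**}\in X^{**}}{\scal{x^{**}-a}{x^*-a^*}\geq-\eps,\ \ \forall (a,a^*)\in\gra A}.
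\end{equation}
These sets of approximate solutions of $x^*\in Ax$ will take the place of sublevel sets.

We shall deal with three classes of monotone operators.

\begin{definition}
Let $A\colon X\To X^*$ be monotone.
\begin{enumerate}
\item $A$ is \emph{3-cyclically monotone} if $\scal{x-y}{x^*}+\scal{y-z}{y^*}+\scal{z-x}{z^*}\geq0$ for all $(x,x^*)$, $(y,y^*)$, $(z,z^*)$ in $\gra A$.
\item $A$ is \emph{angle-bounded} with constant $\sigma\geq1$ (1975, \cite{BB75}; for linear operators see \cite{Amann}) if
\begin{equation}\label{e:AB}
\scal{x-z}{z^*-y^*}\leq\sigma\scal{x-y}{x^*-y^*},\quad\forall (x,x^*),(y,y^*),(z,z^*)\in\gra A.
\end{equation}
\item $A$ is \emph{ultramaximally monotone} (1999, \cite{BS}) if $L_A(x^*,0)=A^{-1}x^*$ for every $x^*\in X^*$, that is, if $\gra A$ is a maximal monotone subset of $X^{**}\times X^*$.
\end{enumerate}
\end{definition}

Inequality \eqref{e:AB} with $\sigma=1$ is 3-cyclic monotonicity rearranged. It therefore holds for the subdifferential of every proper function. Other angle-bounded operators are the sectorial linear operators and the Lipschitz strongly monotone ones. In general an angle-bounded operator has no potential.

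A recurring question is how much of monotone operator theory depends on reflexivity. Bauschke, Borwein, Wang and Yao \cite{BBWY} showed that the Br\'ezis-Browder Theorem on linear relations has a version in every Banach space. Rockafellar's sum theorem, in contrast, has recently been shown to fail outside reflexive spaces \cite{Yang,Bot}. Here we consider the basic existence result of the theory, the Browder-Minty surjectivity theorem. Gossez \cite{Gossez} showed that it fails for \emph{some} operators in nonreflexive spaces. The following theorem implies that there it fails for \emph{every} subdifferential whose domain has an interior point.

\begin{theorem}[James and Saint Raymond]\label{t:JSR}
Let $f\colon X\to\RX$ be proper, with $\ran\partial f=X^*$. Then the sublevel sets of $f$ are relatively weakly compact.
\end{theorem}

For indicator functions this is James' Theorem \cite{James}. The case of supercoercive $f$ is due to Orihuela and Ruiz Gal\'an \cite{ORG}, and the general case to Saint Raymond \cite{SR}. See \cite{COR,DO,MW} for further developments, in all of which a function is available to be minimized. It has been asked whether $X$ must be reflexive as soon as it carries a surjective \emph{monotone} operator whose domain has nonempty interior; see \cite{ORG} and \cite[Problem~3.20]{Yao}. Yao also asked whether a continuous linear ultramaximally monotone operator forces reflexivity \cite[Problem~3.21]{Yao}, and proved that it does if it is strongly monotone \cite[Corollary~3.18]{Yao}.

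Our principal theorem removes the potential from Theorem~\ref{t:JSR}. It assumes no separability, maximality, continuity or coercivity.

\begin{theorem}[James' Theorem for angle-bounded operators]\label{t:intro}
Let $A\colon X\To X^*$ be angle-bounded. Then the following hold.
\begin{enumerate}
\item If $x^*\in\inte\ran A$, then $L_A(x^*,0)$ is a weakly compact subset of $X$.
\item If $\ran A=X^*$, then $L_A(x^*,\eps)$ is a weakly compact subset of $X$ for all $x^*\in X^*$ and $\eps\geq0$.
\item If $\ran A=X^*$, then every bounded subset of $\gra A$ has a relatively weakly compact projection on $X$, and every bounded closed convex subset of $\dom A$ is weakly compact.
\item If $\ran A=X^*$ and $\inte\dom A\neq\varnothing$, then $X$ is reflexive.
\end{enumerate}
\end{theorem}

We also show that there is a monotone linear isomorphism of a nonreflexive space onto its dual. So both questions above have a negative answer for monotone operators and a positive answer for 3-cyclically monotone ones: cycles of length three are exactly what James' Theorem needs.

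Section~\ref{s:aux} contains the known results that we use and some elementary preparation. The main new step is in Section~\ref{s:key}. It is a stability property of variational inequalities on nested sets, and it replaces minimization. Theorem~\ref{t:intro} is proved in Section~\ref{s:main}. In Section~\ref{s:sum} we deduce that the sum theorem holds in every Banach space if one of the two operators is surjective and angle-bounded, and we solve Hammerstein inclusions. Section~\ref{s:lin} treats linear operators without an angle bound.

Our remaining notation is that of convex analysis. We write $f^*$ for the Fenchel conjugate of $f$. Whether or not $f$ is convex, $x^*\in\partial f(x)$ means that $x$ minimizes $f-x^*$. The normal cone operator of a set $C$ is $N_C$, and $J=\partial\frac12\|\cdot\|^2$. A \emph{polytope} is the convex hull of a nonempty finite set, and $\wconv$ is the weak$^*$ closed convex hull.

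\section{Prerequisite results}\label{s:aux}

From now on, $Z$ is a second real Banach space.

\begin{fact}[Rockafellar]\label{f:locb}
\emph{(See \cite[Theorem~2.28]{Phelps}.)} A monotone operator is locally bounded at each interior point of its domain.
\end{fact}

\begin{fact}[Ramsey]\label{f:Ramsey}
\emph{(See \cite{Ramsey}.)} Given $N,h,c\in\NN$, there is $L\in\NN$ with this property: whenever the $N$-element subsets of $\{1,\dots,L\}$ are coloured with $c$ colours, there is an $h$-element set all of whose $N$-element subsets have the same colour.
\end{fact}

The next three facts are needed only in Section~\ref{s:sum}, and the fourth only in Section~\ref{s:lin}.

\begin{fact}[Fitzpatrick]\label{f:Fitz}
\emph{(See \cite[Corollary~3.9]{Fitz}.)} Let $A\colon X\To X^*$ be maximally monotone. The lower semicontinuous convex function
\[
F_A(x,x^*)=\sup_{(a,a^*)\in\gra A}\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big)
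\]
satisfies $F_A(x,x^*)\geq\scal{x}{x^*}$ on $X\times X^*$, with equality exactly on $\gra A$.
\end{fact}

\begin{fact}[Rockafellar; Attouch-Br\'ezis]\label{f:dual}
\emph{(See \cite{Rock66} and \cite[Theorem~1.1]{AB}.)} Let $f,g\colon Z\to\RX$ be proper and convex, with $f+g\geq0$. Suppose either that $g$ is finite and continuous, or that $f,g$ are lower semicontinuous and $\bigcup_{\lambda>0}\lambda[\dom f-\dom g]=Z$. Then $f^*(u)+g^*(-u)\leq0$ for some $u\in Z^*$.
\end{fact}

\begin{fact}[Simons-Z\u{a}linescu]\label{f:SZ}
\emph{(See \cite[Theorem~4.2]{SZ}.)} Let $F,G$ be proper lower semicontinuous convex functions on $X\times X^*$, and let $D_F,D_G$ be the projections of their domains on $X$. Suppose that $\bigcup_{\lambda>0}\lambda[D_F-D_G]=X$ and that $H(x,x^*)=\inf_{a^*+b^*=x^*}[F(x,a^*)+G(x,b^*)]$ is never $-\infty$. Then
\[
H^*(x^*,x^{**})=\min_{a^*+b^*=x^*}\big[F^*(a^*,x^{**})+G^*(b^*,x^{**})\big],\quad\forall(x^*,x^{**})\in X^*\times X^{**}.
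\]
\end{fact}

\begin{fact}[Lions-Peetre]\label{f:LP}
\emph{(See \cite[Theorems~3.1.2, 3.4.1, 3.4.2 and 3.7.1]{BL}.)} The real method $(Z_0,Z_1)\mapsto(Z_0,Z_1)_{1/2,2}$ is an interpolation functor on Banach couples, and it is symmetric in $Z_0$ and $Z_1$. The space $(Z_0,Z_1)_{1/2,2}$ contains $Z_0\cap Z_1$ densely, and it does not change if each $Z_i$ is replaced by the closure of $Z_0\cap Z_1$ in $Z_i$. If $Z_0\cap Z_1$ is dense in $Z_0$ and in $Z_1$, then the dual of $(Z_0,Z_1)_{1/2,2}$ is $(Z_0^*,Z_1^*)_{1/2,2}$, with an equivalent norm.
\end{fact}

Directly from \eqref{e:AB}, angle-boundedness is preserved by sums, by restrictions and translations of the graph, and by passing from $A$ to $S^*AS$ with $S$ bounded and linear. It is also preserved by inversion, since \eqref{e:AB} for $A^{-1}\colon X^*\To X^{**}$ is \eqref{e:AB} for $A$ with $(x,x^*)$ and $(y,y^*)$ interchanged. We shall work with single-valued selections of $A^{-1}$.

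So let $U\subseteq Z$ be nonempty, open and convex, and let $M\colon U\to Z^*$ be monotone. For $p\in U$ and $\eps\geq0$, consider the enlargement (see \cite{BIS})
\[
M^\eps p=\menge{u\in Z^*}{\scal{p-z}{u-Mz}\geq-\eps,\ \ \forall z\in U}.
\]
Given $K\subseteq U$, we call $(p,u)$ a \emph{solution on $K$} if
\[
p\in K,\qquad u\in M^0p,\qquad \scal{q-p}{u}\geq0,\quad\forall q\in K.
\]
The following properties are standard, but we include the short proofs.

\begin{proposition}\label{p:basic}
Let $M\colon U\to Z^*$ be monotone, let $p,p'\in U$, and let $\eps,\eps'\geq0$.
\begin{enumerate}
\item\label{b:pair} If $u\in M^\eps p$ and $u'\in M^{\eps'}p'$, then $\scal{p-p'}{u-u'}\geq-2(\eps+\eps')$.
\item\label{b:comp} $M^\eps p$ is nonempty, convex and weak$^*$ compact.
\item\label{b:hull} $M^0p=\bigcap_{\delta>0}\wconv M\big(U\cap(p+\delta B_Z)\big)$.
\item\label{b:ab} If $M$ is angle-bounded with constant $\sigma$, then so is $M^0$.
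\item\label{b:vi} There is a solution on every polytope $K\subseteq U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Fact~\ref{f:locb}, $\|M\|\leq R$ on some ball $p+rB_Z\subseteq U$.

\ref{b:pair}: Add the two defining inequalities at $z=\frac12(p+p')$.

\ref{b:comp}: The set is convex, is weak$^*$ closed and contains $Mp$. Testing with $z\in p+rB_Z$ shows that it is bounded by $R+\eps/r$.

\ref{b:hull}: If $\delta\leq r$ and $z\in U$, then $\scal{p-z}{u-Mz}\geq-\delta(R+\|Mz\|)$ for all $u$ in $M(p+\delta B_Z)$, and hence for all $u$ in its weak$^*$ closed convex hull. This gives ``$\supseteq$''. If $u$ is not in that hull, there is $h\in Z$ with $\|h\|=\delta$ and $\scal{h}{u}>\sup\scal{h}{M(p+\delta B_Z)}$. Then $z=p+h$ shows that $u\notin M^0p$.

\ref{b:ab}: Fix $p_1,p_2,p_3\in U$, and let $R'$ bound $\|M\|$ near these points. For small $\delta$, the weak$^*$ continuous linear function
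\[
(u_1,u_2,u_3)\mapsto\scal{p_1-p_3}{u_3-u_2}-\sigma\scal{p_1-p_2}{u_1-u_2}
\]
is at most $4(1+\sigma)R'\delta$ on $\prod_iM(p_i+\delta B_Z)$. By \ref{b:hull}, it is nonpositive on $\prod_iM^0p_i$.

\ref{b:vi}: By \ref{b:hull}, $M^0$ is locally bounded, hence bounded on $K$. So its graph over $K$ is norm$\times$weak$^*$ compact. Let $E$ be the span of $K$, and let $D$ be a closed ball of $E^*$ that contains $(M^0q)|_E$ for all $q\in K$. Now apply Kakutani's fixed point theorem on $K\times D$ to $(q,v)\mapsto(\operatorname{argmin}_Kv)\times(M^0q)|_E$.
\end{proof}

\section{A key result}\label{s:key}

The minima of a bounded function over a long chain $K_1\subseteq K_2\subseteq\cdots$ decrease, so two consecutive ones nearly agree. Hence some minimizer on $K_i$ almost minimizes on $K_{i+1}$. We now prove such a statement when there is no function to minimize. The idea is to solve variational inequalities on Minkowski averages of the sets $K_i$ and to compare three of the solutions. Ramsey's theorem is used to stabilize the numbers involved, as in the construction of spreading models \cite{BrS}.

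\begin{proposition}\label{p:key}
Given $\sigma\geq1$ and $\rho,R,\delta>0$, there is $L\in\NN$ with the following property. Let $M\colon U\to Z^*$ be angle-bounded with constant $\sigma$, and let $K_1\subseteq\dots\subseteq K_L\subseteq U\cap\rho B_Z$ be polytopes. Suppose that $\|u\|\leq R$ whenever $(p,u)$ is a solution on a polytope $K$ with $K_1\subseteq K\subseteq K_L$. Then there exist $i<L$, $p\in K_L$ and $u\in M^0p$ such that
\begin{equation}\label{e:key}
\|u\|\leq R,\qquad\dist(p,K_i)\leq\delta,\qquad\scal{q-p}{u}\geq-\delta,\quad\forall q\in K_{i+1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $b=R\rho$. Fix integers $n\geq4\sigma+2$ and $\ell\geq2$ with $\max\{(4n+6)b,2\rho\}\leq\delta\ell$, and set
\[
N=n\ell^2,\qquad\eta=\frac{b}{N\ell},\qquad\kappa=\frac{\sigma}{2\sigma+1}.
\]
Partition $[-b,b]^N$ into $c$ cells of diameter at most $\eta$ in the maximum norm. Let $L$ be given by Fact~\ref{f:Ramsey} with $h=N+2n$.

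\emph{Step 1: Minkowski averages.}
For $S=\{s_1<\dots<s_N\}\subseteq\{1,\dots,L\}$, the polytope $\frac1N(K_{s_1}+\dots+K_{s_N})$ lies between $K_1$ and $K_L$. Choose a solution $(p_S,u_S)$ on it, and write $p_S=\frac1N\sum_jp_{S,j}$ with $p_{S,j}\in K_{s_j}$. Varying one summand at a time gives
\begin{equation}\label{e:m}
\scal{p_{S,j}}{u_S}=\min\scal{K_{s_j}}{u_S}=:m_j(S),\qquad b\geq m_1(S)\geq\dots\geq m_N(S)\geq-b.
\end{equation}
Colour $S$ by the cell that contains $(m_j(S))_j$, and let $H$ be a homogeneous set with $N+2n$ elements. Fix an $N$-element set $S_0\subseteq H$ and put $m_j=m_j(S_0)$. Then $|m_j(S)-m_j|\leq\eta$ for every $N$-element set $S\subseteq H$ and every $j$.

\emph{Step 2: Three solutions.}
Let $1\leq a\leq N-n$ and $\bar m_a=\frac1n(m_a+\dots+m_{a+n-1})$. We claim that
\begin{equation}\label{e:window}
m_a-\bar m_a\leq\kappa(m_a-m_{a+n})+2\eta.
\end{equation}
Split $H$ into consecutive blocks $H_-<H_1<H_2<H_3<H_+$ of sizes $a-1$, $n$, $n$, $n$ and $N-n-a+1\geq1$. For $r\in\{1,2,3\}$, let $S_r=H_-\cup H_r\cup H_+$ and $(p^r,u^r)=(p_{S_r},u_{S_r})$. Put
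\[
\alpha_{rs}=N\scal{p^s-p^r}{u^r}=\sum_{j=1}^N\scal{p_{S_s,j}-p_{S_r,j}}{u^r}.
\]
If $j\notin\{a,\dots,a+n-1\}$, then $S_r$ and $S_s$ have the same $j$th element, so the $j$th term is nonnegative by \eqref{e:m}. Now let $j\in\{a,\dots,a+n-1\}$. If $s<r$, the $j$th element of $S_s$ precedes the $a$th element of $S_r$; as the polytopes are nested, $\scal{p_{S_s,j}}{u^r}\geq m_a(S_r)$. If $s>r$, it precedes the $(a+n)$th element of $S_r$, so $\scal{p_{S_s,j}}{u^r}\geq m_{a+n}(S_r)$. Therefore
\begin{equation}\label{e:alpha}
\alpha_{21},\,\alpha_{31},\,\alpha_{32}\geq n(m_a-\bar m_a-2\eta),\qquad\alpha_{13}\geq n(m_{a+n}-\bar m_a-2\eta).
\end{equation}
By Proposition~\ref{p:basic}\ref{b:ab}, $\scal{p^1-p^2}{u^2-u^3}\leq\sigma\scal{p^1-p^3}{u^1-u^3}$, that is,
\[
\alpha_{21}+\alpha_{32}+(\sigma-1)\alpha_{31}+\sigma\alpha_{13}\leq0.
\]
All coefficients are nonnegative. Inserting \eqref{e:alpha} and dividing by $n(2\sigma+1)$ gives \eqref{e:window}.

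\emph{Step 3: Summation.}
The $\ell$ blocks $\{k+1,\dots,k+n\}$ with $k\in\{N-n,N-2n,\dots,N-\ell n\}$ are disjoint. So for one of these $k$,
\begin{equation}\label{e:pig}
m_{k+1}-m_{k+n}\leq2b/\ell.
\end{equation}
Sum \eqref{e:window} over $a=1,\dots,k$, and use the identity $\sum_{a=1}^k(m_a-m_{a+t})=\sum_{j=1}^t(m_j-m_{k+j})$ for $0\leq t\leq n$. The result is
\begin{equation}\label{e:sum}
\sum_{j=1}^nc_j(m_j-m_{k+j})\leq2k\eta\leq2b/\ell,\qquad\text{where }c_j=1-\frac jn-\kappa.
\end{equation}
The $c_j$ decrease and satisfy $|c_j|\leq1$. By the choice of $n$,
\[
\gamma:=\sum_{j=1}^nc_j=\frac{n}{4\sigma+2}-\frac12\geq\frac12 .
\]
Chebyshev's sum inequality gives $\sum_{j=1}^nc_jm_j\geq\gamma\bar m_1\geq\gamma m_n$, and \eqref{e:pig} gives $\sum_{j=1}^nc_jm_{k+j}\leq\gamma m_{k+1}+2nb/\ell$. Hence \eqref{e:sum} implies
\begin{equation}\label{e:flat}
m_n-m_{k+1}\leq4(n+1)b/\ell.
\end{equation}

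\emph{Step 4: Conclusion.}
Let $(p,u)=(p_{S_0},u_{S_0})$, and let $i$ be the $k$th element of $S_0$. Replacing $p_{S_0,j}$ by $p_{S_0,k}$ for $j>k$ turns $p$ into a point of $K_i$. Thus $\dist(p,K_i)\leq2\rho(N-k)/N\leq2\rho/\ell\leq\delta$. By \eqref{e:m}, $\scal{p}{u}=\frac1N\sum_jm_j\leq m_n+2b/\ell^2$, while $\scal{q}{u}\geq m_{k+1}$ for $q\in K_{i+1}$. With \eqref{e:flat}, this yields $\scal{q-p}{u}\geq-(4n+6)b/\ell\geq-\delta$.
\end{proof}

We apply Proposition~\ref{p:key} twice. The first application stands in for choosing an approximate minimizer, and the second for choosing an approximate maximizer.

\begin{corollary}\label{c:min}
Let $M\colon U\to Z^*$ be angle-bounded, let $C\subseteq U$ be nonempty, bounded and convex, and let $\eps>0$. Then there are $p\in C$ and $u\in M^\eps p$ with $\scal{q-p}{u}\geq-\eps$ for all $q\in C$.
\end{corollary}

\begin{proof}
Let $d$ be the diameter of $C$. Fix $c\in C$ and $r,R_0>0$ such that $\|M\|\leq R_0$ on $c+rB_Z\subseteq U$. Let $\mathcal K$ be the set of polytopes $K$ with $c\in K\subseteq C$, directed by inclusion. If $(p,u)$ is a solution on $K\in\mathcal K$ and $\|h\|\leq r$, then
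\[
\scal{h}{u}\leq\scal{p-c}{u}-\scal{p-c-h}{M(c+h)}\leq R_0(d+r).
\]
So $\|u\|\leq R:=R_0(d+r)/r$.

Let $0<t<1$ and $\delta=tr/2$. There is $K_0\in\mathcal K$ such that every $K\in\mathcal K$ containing $K_0$ admits $p_K\in C$ and $u_K\in M^0p_K$ with
\[
\|u_K\|\leq R,\qquad\dist(p_K,K_0)\leq\delta,\qquad\scal{q-p_K}{u_K}\geq-\delta,\quad\forall q\in K.
\]
Indeed, otherwise we could choose $K_1\subseteq K_2\subseteq\cdots$ in $\mathcal K$ recursively so that \eqref{e:key} fails for every $i$, contrary to Proposition~\ref{p:key}.

Since $K_0$ is compact, there is $p'\in K_0$ with $\|p_K-p'\|\leq2\delta$ along a subnet, to which we pass. Define
\[
p=(1-t)p'+tc,\qquad c_K=c+\tfrac{1-t}{t}(p'-p_K),\qquad v_K=(1-t)u_K+tMc_K.
\]
Then $p\in C$, $c_K\in c+rB_Z$, $p=(1-t)p_K+tc_K$ and $\|v_K\|\leq R$. For $z\in U$,
\begin{align*}
\scal{p-z}{v_K-Mz}&=(1-t)\scal{p_K-z}{u_K-Mz}+t\scal{c_K-z}{Mc_K-Mz}\\
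&\qquad-t(1-t)\scal{p_K-c_K}{u_K-Mc_K}\ \geq\ -2tR(d+r).
\end{align*}
For $q\in K$,
\[
\scal{q-p}{v_K}=\scal{q-p_K}{u_K}+t\scal{p_K-c_K}{u_K}+\scal{q-p}{v_K-u_K}\geq-\tfrac12tr-3tR(d+r).
\]
If $t$ was chosen small enough, any weak$^*$ cluster point $u$ of $(v_K)$ has the required properties.
\end{proof}

\begin{corollary}\label{c:max}
Suppose that $U$ is bounded and that $M\colon U\to Z^*$ is angle-bounded with bounded range. Let $(p_i)_{i\in\NN}$ be a sequence in $U$ such that $\scal{p_j-p_i}{Mp_i}\geq0$ whenever $i<j$. Then for every $\eps>0$ there are $i\in\NN$ and $p\in\conv\{p_j\mid j>i\}$ with $Mp_i\in M^\eps p$.
\end{corollary}

\begin{proof}
Let $R>0$ bound $\|M\|$; by Proposition~\ref{p:basic}\ref{b:hull}, it also bounds $M^0$. Given $\delta>0$, apply Proposition~\ref{p:key} to $K_j=\conv\{p_{L+1-j},\dots,p_L\}$. We obtain $i<L$, $p\in\conv\{p_{i+1},\dots,p_L\}$, $p'\in U$ and $u\in M^0p'$ with $\|p-p'\|\leq\delta$ and $\scal{p_i-p'}{u}\geq-\delta$. Since $\scal{p-p_i}{Mp_i}\geq0$,
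\[
\scal{p'-p_i}{u-Mp_i}\leq(1+R)\delta.
\]
By Proposition~\ref{p:basic}\ref{b:ab}, $\scal{p'-z}{Mz-Mp_i}\leq\sigma(1+R)\delta$ for all $z\in U$. Hence $\scal{p-z}{Mp_i-Mz}\geq-\sigma(1+R)\delta-2R\delta$, which is at least $-\eps$ if $\delta$ is small.
\end{proof}

\section{The general James theorem}\label{s:main}

The outline of the argument goes back to James \cite{James}. The next proposition plays the role of Simons' inequality \cite{Simons72}, and the one after it that of Pryce's passage to a subsequence \cite{Pryce}.

\begin{proposition}\label{p:simons}
Let $U$ be the open unit ball of $Z$, and let $M\colon U\to Z^*$ be angle-bounded. Let $B_Z\supseteq C_1\supseteq C_2\supseteq\cdots$ be nonempty closed convex sets. Suppose that $u_0\in M^00$ and $\inf\scal{C_1}{u_0}\geq\theta>0$. Then there are $p\in U$ and $g_k\in C_k$ such that
\[
\scal{g_k}{u}\geq\theta/2,\quad\forall u\in M^0p,\ \forall k\in\NN.
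\]
\end{proposition}

\begin{proof}
Put $\eta=\theta/52$, $\eps_k=4^{-k}\eta$, $\delta_k=2^{-k-1}$, $p_0=0$ and $C_0=C_1$. For $k=1,2,\dots$, apply Corollary~\ref{c:min} to $p_{k-1}+\delta_kC_k\subseteq\frac12B_Z$. This gives $c_k\in C_k$, $p_k=p_{k-1}+\delta_kc_k$ and $u_k\in M^{\eps_k}p_k$ with
\[
\inf\scal{C_k}{u_k}\geq\scal{c_k}{u_k}-\eps_k/\delta_k.
\]
By Proposition~\ref{p:basic}\ref{b:pair}, $\delta_k\scal{c_k}{u_k-u_{k-1}}\geq-10\eps_k$. Thus
$\inf\scal{C_k}{u_k}\geq\inf\scal{C_{k-1}}{u_{k-1}}-11\eps_k/\delta_k$, and so $\inf\scal{C_k}{u_k}\geq\theta-22\eta$ for all $k\geq0$.

Let $p=\lim p_k\in\frac12B_Z$. Then $p-p_{k-1}=2^{-k}g_k$, where $g_k=\sum_{j\geq k}2^{k-j-1}c_j\in C_k$. For $u\in M^0p$, Proposition~\ref{p:basic}\ref{b:pair} gives $\scal{g_k}{u-u_{k-1}}\geq-2^{k+1}\eps_{k-1}\geq-4\eta$. Hence $\scal{g_k}{u}\geq\theta-26\eta=\theta/2$.
\end{proof}

Now let $U=\{y\in X^*\mid\|y\|<2\}$, let $M\colon U\to X\subseteq X^{**}$ be angle-bounded with $\|M\|\leq R$, and let $(y_n)_{n\in\NN}$ be a sequence in $B_{X^*}$. This sequence need not have a weak$^*$ convergent subsequence. So for infinite $I\subseteq\NN$ we consider the nonempty convex set
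\[
W(I)=\bigcap_{k\in\NN}\wconv\{y_n\mid n\in I,\ n\geq k\}.
\]
We have $W(I')\subseteq W(I)$ if $I'\smallsetminus I$ is finite, and
\begin{equation}\label{e:W}
\liminf_{n\in I}\scal{x}{y_n}\leq\scal{x}{w}\leq\limsup_{n\in I}\scal{x}{y_n},\quad\forall x\in X,\ \forall w\in W(I).
\end{equation}
Let $V$ be the open unit ball of $\ell^1$. For $w\in B_{X^*}$ define
\[
S_w\colon\ell^1\to X^*\colon\lambda\mapsto\sum_n\lambda_n(y_n-w),\qquad M_w=S_w^*MS_w\colon V\to\ell^\infty.
\]
Then $M_w$ is angle-bounded, and
\begin{equation}\label{e:pull}
S_w^*\big(M^\eps(S_w\lambda)\big)\subseteq(M_w)^\eps\lambda,\quad\forall\lambda\in V,\ \forall\eps\geq0.
\end{equation}
We show that, along a subsequence, the choice of $w$ does not matter.

\begin{proposition}\label{p:pryce}
There is an infinite set $I\subseteq\NN$ such that $M_w\lambda\in(M_{w'})^0\lambda$ for all $w,w'\in W(I)$ and all $\lambda\in V$.
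\end{proposition}

\begin{proof}
Let $\lambda\in V$, $\eps>0$ and an infinite set $I_0\subseteq\NN$ be given. We claim that there are an infinite set $I'\subseteq I_0$ and $x\in RB_X$ such that
\begin{equation}\label{e:claim}
\text{$x$ is constant on $W(I')$},\qquad x\in M^\eps(S_w\lambda),\quad\forall w\in W(I').
\end{equation}
Suppose not. We construct infinite sets $I_0\supseteq I_1\supseteq\cdots$. Given $I_{i-1}$, let $w_i$ be a weak$^*$ cluster point of $(y_n)_{n\in I_{i-1}}$, and put $p_i=S_{w_i}\lambda$ and $x_i=Mp_i$. Since $x_i\in X$, we have $\scal{x_i}{y_n}\to\scal{x_i}{w_i}$ along an infinite set $I_i'\subseteq I_{i-1}$. By \eqref{e:W}, $x_i$ has the constant value $\scal{x_i}{w_i}$ on $W(I_i')$. As \eqref{e:claim} fails, there is $z_i\in U$ such that
\begin{equation}\label{e:bad}
\scal{S_w\lambda-z_i}{x_i-Mz_i}<-\eps
\end{equation}
for some $w\in W(I_i')$. As a function of $w$, the left side is a constant plus $\scal{v_i}{w}$, where $v_i=(\sum_n\lambda_n)(Mz_i-x_i)\in X$. Choose an infinite set $I_i\subseteq I_i'$ along which $\scal{v_i}{y_n}$ tends to its lower limit over $I_i'$. By \eqref{e:W}, inequality \eqref{e:bad} holds for every $w\in W(I_i)$.

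If $j>i$, then $w_j\in W(I_i)$, so $\scal{p_j-p_i}{Mp_i}=0$. Moreover, each $p\in\conv\{p_j\mid j>i\}$ equals $S_w\lambda$ for some $w\in W(I_i)$, so $Mp_i\notin M^\eps p$ by \eqref{e:bad}. This contradicts Corollary~\ref{c:max} and proves the claim.

Let $\Lambda$ be a countable dense subset of $V$. Apply the claim successively to all $(\lambda,\eps)$ with $\lambda\in\Lambda$ and $\eps>0$ rational, and let $I$ be a diagonal set of the resulting decreasing sequence of sets. For each such $(\lambda,\eps)$, some $x\in RB_X$ then satisfies \eqref{e:claim} with $I'=I$.

Fix $w,w'\in W(I)$, $\mu,\mu'\in V$ and a rational $\eps>0$. Take $\lambda\in\Lambda$ within distance $\eps$ of $\frac12(\mu+\mu')$, and take the corresponding $x$. Since $\scal{x}{w}=\scal{x}{w'}$, we have $S_w^*x=S_{w'}^*x=:v$. By \eqref{e:pull},
\[
\scal{\lambda-\mu}{v-M_w\mu}\geq-\eps\quad\text{and}\quad\scal{\lambda-\mu'}{v-M_{w'}\mu'}\geq-\eps.
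\]
The vectors $v$, $M_w\mu$ and $M_{w'}\mu'$ have norm at most $2R$. Adding the two inequalities gives
\[
\tfrac12\scal{\mu-\mu'}{M_w\mu-M_{w'}\mu'}\geq-(2+8R)\eps.
\]
Let $\eps\to0$. Since $\mu'\in V$ is arbitrary, $M_w\mu\in(M_{w'})^0\mu$.
\end{proof}

For selections of the subdifferential of a continuous convex function, the next statement is the form of James' Theorem given by Moors and White \cite[Section~4.3]{MW}.

\begin{proposition}\label{p:local}
Let $U\subseteq X^*$ be nonempty, open and convex, and let $M\colon U\to X$ be angle-bounded. Then the subset $M^0y$ of $X^{**}$ is contained in $X$ for every $y\in U$.
\end{proposition}

\begin{proof}
Replace $M$ by $M(y+r\,\cdot\,)$ with $r>0$ small. By Fact~\ref{f:locb} and Proposition~\ref{p:basic}\ref{b:hull}, we may then assume that $y=0$, that $U$ is the open ball of radius $2$, and that $M$ is bounded.

Suppose that $x^{**}\in M^00$ and $\dist(x^{**},X)>\theta>0$. Choose recursively $y_n\in B_{X^*}$ and $x_n\in\conv M(\frac1nB_{X^*})\subseteq X$ with
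\[
\scal{x^{**}}{y_n}>\theta,\qquad\scal{x_j}{y_n}=0\ \ (j<n),\qquad\scal{x_n}{y_j}>\theta\ \ (j\leq n).
\]
Here $y_n$ exists because the norm of $x^{**}$ on $\{x_1,\dots,x_{n-1}\}^\perp$ is its distance to the span of these vectors, and $x_n$ exists by Proposition~\ref{p:basic}\ref{b:hull}. Let $\xi\in X^{**}$ be a weak$^*$ cluster point of $(x_n)$. Then $\xi\in M^00$, again by Proposition~\ref{p:basic}\ref{b:hull}, and $\scal{\xi}{y_n}\geq\theta$ for all $n$. By \eqref{e:W}, every $x_n$ vanishes on $W(\NN)$, and hence so does $\xi$.

Take $I$ from Proposition~\ref{p:pryce} and fix $w'\in W(I)$. By \eqref{e:pull}, $u_0=S_{w'}^*\xi$ belongs to $(M_{w'})^00$, and all its coordinates are at least $\theta$. Let $C_k\subseteq\ell^1$ be the set of probability vectors supported in $\{n\in I\mid n\geq k\}$. Proposition~\ref{p:simons} gives $\lambda\in V$ and $g_k\in C_k$ such that $\scal{g_k}{u}\geq\theta/2$ for all $u\in(M_{w'})^0\lambda$ and all $k$.

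Let $w$ be a weak$^*$ cluster point of $h_k=\sum_ng_k(n)y_n$. Then $w\in W(I)$, so $M_w\lambda\in(M_{w'})^0\lambda$. With $x=M(S_w\lambda)$ we obtain
\[
\scal{x}{h_k-w}=\scal{g_k}{M_w\lambda}\geq\theta/2,\quad\forall k\in\NN.
\]
Since $x\in X$, this contradicts the choice of $w$.
\end{proof}

We restate Theorem~\ref{t:intro} and complete its proof. The iteration in part~\ref{m:2} is of the kind used in \cite{MAS} for the Br\o ndsted-Rockafellar property.

\begin{theorem}[James' Theorem for angle-bounded operators]\label{t:main}
Let $A\colon X\To X^*$ be angle-bounded. Then the following hold.
\begin{enumerate}
\item\label{m:1} If $x^*\in\inte\ran A$, then $L_A(x^*,0)$ is a weakly compact subset of $X$.
\item\label{m:2} If $\ran A=X^*$, then $L_A(x^*,\eps)$ is a weakly compact subset of $X$ for all $x^*\in X^*$ and $\eps\geq0$.
\item\label{m:3} If $\ran A=X^*$, then every bounded subset of $\gra A$ has a relatively weakly compact projection on $X$, and every bounded closed convex subset of $\dom A$ is weakly compact.
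\item\label{m:4} If $\ran A=X^*$ and $\inte\dom A\neq\varnothing$, then $X$ is reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
In \ref{m:1} let $U\subseteq\ran A$ be an open ball about $x^*$, and in \ref{m:2} let $U=X^*$. Choose $My\in A^{-1}y$ for each $y\in U$. Then $M\colon U\to X$ is angle-bounded. The set $L_A(x^*,\eps)$ is a weak$^*$ closed subset of $M^\eps x^*$, so it is weak$^*$ compact. It remains to see that it lies in $X$.

\ref{m:1}: This is Proposition~\ref{p:local}.

\ref{m:2}: Let $\eps>0$, $p_0=x^*$, $u_0\in M^\eps p_0$ and $\rho>0$. Put $\eps_k=4^{-k}\eps$ and $\rho_k=2^{-k}\rho$. Given $u_k\in M^{\eps_k}p_k$, apply Corollary~\ref{c:min} to the map $M-u_k\colon X^*\to X^{**}$ and the ball $p_k+\rho_kB_{X^*}$. We get a point $p_{k+1}$ of this ball and $u_{k+1}\in M^{\eps_{k+1}}p_{k+1}$ with
\[
\rho_k\|u_{k+1}-u_k\|\leq\eps_{k+1}+\scal{p_k-p_{k+1}}{u_{k+1}-u_k}\leq3\eps_k,
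\]
where the last step uses Proposition~\ref{p:basic}\ref{b:pair}. So $(p_k,u_k)$ converges in norm to some $(p,u)$, with $\|u-u_0\|\leq6\eps/\rho$ and $u\in M^0p$. By Proposition~\ref{p:local}, $u\in X$. Letting $\rho\to\infty$ gives $u_0\in X$.

\ref{m:3}: Fix $(b,b^*)\in\gra A$. Inequality \eqref{e:AB} says that
\begin{equation}\label{e:rect}
x\in L_A\big(b^*,\sigma\scal{x-b}{x^*-b^*}\big),\quad\forall(x,x^*)\in\gra A.
\end{equation}
With \ref{m:2}, this proves the first assertion. Let $C\subseteq\dom A$ be nonempty, bounded, closed and convex. By \eqref{e:rect}, $C$ is covered by the closed sets $L_A(b^*,n)$, $n\in\NN$. By Baire's theorem, one of them contains a relative neighbourhood of some $c\in C$, and hence contains $c+t(C-c)$ for some $t>0$. So $C$ is weakly compact.

\ref{m:4}: Apply \ref{m:3} to a closed ball in $\dom A$.
\end{proof}

\begin{remark}
Theorem~\ref{t:JSR} has not been used, and it follows from Theorem~\ref{t:main}\ref{m:2}. Indeed, if $\ran\partial f=X^*$, then $f$ has a minimum. If $f(x)\leq\min f+\eps$ and $a^*\in\partial f(a)$, then $\scal{x-a}{-a^*}\geq f(a)-f(x)\geq-\eps$. Thus $x\in L_{\partial f}(0,\eps)$.
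\end{remark}

James' Theorem itself is the case $B=0$ of the next result.

\begin{corollary}[Variational inequalities]
Let $C\subseteq X$ be nonempty, bounded, closed and convex, and let $B\colon C\to X^*$ be angle-bounded. Suppose that for every $x^*\in X^*$ there is $x\in C$ with $\scal{c-x}{Bx-x^*}\geq0$ for all $c\in C$. Then $C$ is weakly compact.
\end{corollary}

\begin{proof}
The operator $B+N_C$ is angle-bounded and surjective, and its domain is $C$. Apply Theorem~\ref{t:main}\ref{m:3}.
\end{proof}

\begin{example}
Theorem~\ref{t:main}\ref{m:1} does not extend to $\eps>0$. Let $Y$ be a nonreflexive Banach space, $X=\RR\times Y$, $C=\{(t,y)\mid\|y\|\leq t\leq1\}$ and $A=N_C$. Then $x^*=(-1,0)$ is an interior point of $A0\subseteq\ran A$. For $0<\eps\leq1$, however, $L_A(x^*,\eps)$ contains $\{\eps\}\times\eps B_Y$, which is not relatively weakly compact.
\end{example}

\section{Sums and Hammerstein inclusions}\label{s:sum}

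In a reflexive space, $A+J$ is surjective for every maximally monotone $A$. Theorem~\ref{t:main} lets us characterize the angle-bounded operators with this property in any Banach space, and it shows that they satisfy the sum theorem. Nothing beyond maximality is asked of the second operator. Our use of Fitzpatrick functions follows \cite{SZ}.

\begin{theorem}\label{t:sum}
Let $A\colon X\To X^*$ be maximally monotone and angle-bounded. Then the following are equivalent.
\begin{enumerate}
\item\label{s:1} $\ran(A+J)=X^*$.
\item\label{s:2} $L_A(x^*,\eps)\subseteq X$ for all $x^*\in X^*$ and $\eps\geq0$.
\item\label{s:3} $A$ is ultramaximally monotone.
\item\label{s:4} Whenever $B\colon X\To X^*$ is maximally monotone and $\bigcup_{\lambda>0}\lambda[\dom A-\dom B]=X$, the sum $A+B$ is maximally monotone and $\ran(A+B+J)=X^*$.
\end{enumerate}
If these conditions hold and $\inte\dom A\neq\varnothing$, then $X$ is reflexive. If $A$ is surjective, then they hold, and $A+B$ is surjective for every $B$ as in \ref{s:4}.
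\end{theorem}

\begin{proof}
``\ref{s:1}$\Rightarrow$\ref{s:2}'': Let $x^{**}\in L_A(x^*,\eps)$. For $a\in X$ and $j^*\in Ja$,
\[
\scal{x^{**}-a}{-j^*}\geq\|a\|^2-\|x^{**}\|\,\|a\|\geq-\tfrac14\|x^{**}\|^2.
\]
So $x^{**}\in L_{A+J}(x^*,\eps+\frac14\|x^{**}\|^2)$. Apply Theorem~\ref{t:main}\ref{m:2} to $A+J$.

``\ref{s:2}$\Rightarrow$\ref{s:3}'': Take $\eps=0$ and use the maximality of $A$.

``\ref{s:3}$\Rightarrow$\ref{s:1}'': This holds for every ultramaximally monotone operator \cite[Corollary~3.6]{Yao}.

``\ref{s:2}$\Rightarrow$\ref{s:4}'': Since $F_A=\scal{\cdot}{\cdot}$ on $\gra A$,
\begin{equation}\label{e:Fstar}
F_A^*(x^*,x^{**})\geq\scal{x^{**}}{x^*}-\inf_{(c,c^*)\in\gra A}\scal{x^{**}-c}{x^*-c^*},
\end{equation}
and likewise for $B$. If $F_A^*(a^*,x^{**})<+\infty$, then $x^{**}\in X$ by \eqref{e:Fstar} and \ref{s:2}. For $x^{**}\in X$, the right side of \eqref{e:Fstar} is $F_A(x^{**},x^*)$. Thus Fact~\ref{f:Fitz} shows that if
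\begin{equation}\label{e:star}
F_A^*(a^*,x^{**})+F_B^*(b^*,x^{**})\leq\scal{x^{**}}{a^*+b^*},
\end{equation}
then $x^{**}\in X$, $a^*\in Ax^{**}$, $b^*\in Bx^{**}$, and \eqref{e:star} is an equality.

Let $H$ be as in Fact~\ref{f:SZ} with $F=F_A$ and $G=F_B$. It is proper and convex, and $H\geq\scal{\cdot}{\cdot}$. Apply Fact~\ref{f:dual} to $H$ and $(x,x^*)\mapsto\frac12\|x\|^2+\frac12\|x^*\|^2$. We get $(x^*,x^{**})$ with
\[
H^*(x^*,x^{**})\leq-\tfrac12\|x^*\|^2-\tfrac12\|x^{**}\|^2\leq\scal{x^{**}}{x^*}.
\]
By Fact~\ref{f:SZ}, \eqref{e:star} holds for some $a^*,b^*$ with $a^*+b^*=x^*$. So $(x^{**},x^*)\in\gra(A+B)$, and both inequalities above are equalities. The hypotheses are unchanged if we translate $\gra A$ by $-(z,z^*)$ and $\gra B$ by $-(z,0)$. Hence for each $(z,z^*)\in X\times X^*$ there is $(x,x^*)\in\gra(A+B)$ with
\[
\tfrac12\|x-z\|^2+\tfrac12\|x^*-z^*\|^2+\scal{x-z}{x^*-z^*}=0.
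\]
If $\gra(A+B)\cup\{(z,z^*)\}$ is monotone, this forces $(z,z^*)=(x,x^*)$; so $A+B$ is maximally monotone. For $z=0$ it says that $z^*\in x^*+Jx$.

``\ref{s:4}$\Rightarrow$\ref{s:1}'': Take $B=0$.

The assertion on reflexivity is Theorem~\ref{t:main}\ref{m:4} for $A+J$. Finally, let $A$ be surjective. Then \ref{s:2} holds by Theorem~\ref{t:main}\ref{m:2}, and $\dom A\times X^*\subseteq\dom F_A$ by \eqref{e:AB}. So Fact~\ref{f:dual} applies to $F_A$ and $(x,x^*)\mapsto F_B(x,-x^*)$. It gives $(x^*,x^{**})$ with $F_A^*(x^*,x^{**})+F_B^*(-x^*,x^{**})\leq0$. This is \eqref{e:star}, so $0\in\ran(A+B)$. Now replace $A$ by $A-z^*$, with $z^*\in X^*$ arbitrary.
\end{proof}

Angle-bounded operators were introduced for the study of Hammerstein equations; see \cite{Amann,BB75,BB75b}. The next result needs no boundedness, compactness or coercivity assumption on either operator.

\begin{corollary}
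Let $K\colon X^*\to X$ be angle-bounded and weakly continuous on lines. Let $B\colon X\To X^*$ be maximally monotone, with $\ran K\cap\inte\dom B\neq\varnothing$. Then for every $z^*\in X^*$ there is $x^*\in X^*$ such that $z^*\in x^*+BKx^*$.
\end{corollary}

\begin{proof}
The operator $A=K^{-1}$ is angle-bounded and surjective. It is also maximally monotone: if $\scal{x-Ky^*}{x^*-y^*}\geq0$ for all $y^*$, take $y^*=x^*+th^*$ and let $t\downarrow0$ to get $x=Kx^*$. By Theorem~\ref{t:sum}, $z^*\in K^{-1}x+Bx$ for some $x\in X$.
\end{proof}

\section{Surjective monotone linear operators}\label{s:lin}

We finish by dropping the angle bound. A surjective monotone linear operator no longer forces $X^{**}/X$ to vanish, and we can say exactly which quotients are possible.

\begin{proposition}\label{p:lin}
Let $A\colon X\to X^*$ be linear, monotone and surjective. Then $A$ is an isomorphism, $A$ is ultramaximally monotone, and $X^{**}/X$ is isomorphic to $X^*/A^*(X)$ and to a Hilbert space.
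\end{proposition}

\begin{proof}
By Fact~\ref{f:locb}, $A$ is continuous. If $Ax=0$, then $\scal{tx+y}{Ay}\geq0$ for all $t\in\RR$ and $y\in X$, so $x$ annihilates $\ran A$ and $x=0$. Thus $A$ is an isomorphism. Proposition~\ref{p:basic}\ref{b:hull}, applied to the continuous map $A^{-1}$, gives $L_A(x^*,0)=\{A^{-1}x^*\}$.

The adjoint $A^*\colon X^{**}\to X^*$ is an isomorphism too, so it induces an isomorphism of $X^{**}/X$ onto $X^*/A^*(X)$. The bounded symmetric form $\scal{x}{Ay}+\scal{y}{Ax}$ is positive semidefinite. Hence there are a Hilbert space $E$ and a bounded linear map $Q\colon X\to E$ with $A+A^*|_X=Q^*Q$. Then $X^*=A(X)\subseteq A^*(X)+Q^*(E)$, so $X^*/A^*(X)$ is isomorphic to a quotient of $E$.
\end{proof}

Up to isomorphism, the space in the next example is one of the interpolation spaces of Pisier and Xu \cite{PX}, and its duality is known. What matters here is that the isomorphism onto the dual can be taken monotone. Its skew part is a multiple of Gossez's operator \cite{Gossez}.

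\begin{example}\label{x:PX}
Let $c$, $bv$ and $cs$ be the Banach spaces of convergent sequences, of sequences of bounded variation, and of sequences with convergent partial sums. Put
\[
X=(\ell^1,cs)_{1/2,2},\qquad Ax=\Big(\sum_{k\leq n}x_k\Big)_{n\in\NN}.
\]
Then $A$ is a monotone isomorphism of $X$ onto $X^*$, and $\dim X^{**}/X=1$.
\end{example}

\begin{proof}
The space $\ell^1$ is dense in $cs$, and $cs^*=bv$ under the pairing $\sum_nx_ny_n$. The closure of $bv$ in $\ell^\infty$ is $c$. By Fact~\ref{f:LP},
\[
X^*=(\ell^\infty,bv)_{1/2,2}=(c,bv)_{1/2,2}=(bv,c)_{1/2,2}.
\]
Now $A$ maps $\ell^1$ isomorphically onto $bv$ and $cs$ isomorphically onto $c$. So it maps $X$ isomorphically onto $X^*$. For $x$ in the dense subspace $\ell^1$ of $X$,
\[
\scal{x}{Ax}=\tfrac12\Big(\sum_nx_n\Big)^2+\tfrac12\sum_nx_n^2\geq0.
\]
Hence $A$ is monotone.

The tail operator $Tx=(\sum_{k\geq n}x_k)_{n\in\NN}$ maps $\ell^1$ isomorphically onto $bv\cap c_0$ and $cs$ isomorphically onto $c_0$. It agrees with $A^*$ on $\ell^1$, and hence on $X$. Thus $A^*(X)=(bv\cap c_0,c_0)_{1/2,2}$. The map $y\mapsto y-(\lim y_n)(1,1,\dots)$ projects $bv$ onto $bv\cap c_0$ and $c$ onto $c_0$. By interpolation, $A^*(X)$ is therefore the hyperplane $\{y\in X^*\mid\lim y_n=0\}$. Now apply Proposition~\ref{p:lin}.
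\end{proof}

\begin{theorem}[Surjective monotone linear operators]\label{t:lin}
Let $Y$ be a real Banach space. Then the following are equivalent.
\begin{enumerate}
\item\label{l:1} $Y$ is isomorphic to $X^{**}/X$ for some Banach space $X$ that carries a surjective monotone linear operator $A\colon X\to X^*$.
\item\label{l:2} $Y$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
``\ref{l:1}$\Rightarrow$\ref{l:2}'': This is Proposition~\ref{p:lin}.

``\ref{l:2}$\Rightarrow$\ref{l:1}'': Let $Y$ be isomorphic to $\ell^2(\Gamma)$. Let $X$ be the $\ell^2(\Gamma)$-sum of copies of the space in Example~\ref{x:PX}, and let $A$ act coordinatewise. Then $A$ is monotone and surjective, and $X^*/A^*(X)$ is isomorphic to $\ell^2(\Gamma)$. Apply Proposition~\ref{p:lin}.
\end{proof}

\begin{remark}
Example~\ref{x:PX} and Proposition~\ref{p:lin} answer \cite[Problems~3.20 and 3.21]{Yao} in the negative. They also show that ``angle-bounded'' cannot be weakened to ``monotone'' in Theorem~\ref{t:main}\ref{m:3}\&\ref{m:4}. For angle-bounded operators, linear or not, both problems have a positive answer by Theorem~\ref{t:main}\ref{m:4} and Theorem~\ref{t:sum}.
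\end{remark}

\begin{thebibliography}{99}

\bibitem{Amann} H.\ Amann, ``Ein Existenz- und Eindeutigkeitssatz f\"ur die Hammersteinsche Gleichung in Banachr\"aumen'', \emph{Mathematische Zeitschrift}, vol.~111, pp.~175--190, 1969.

\bibitem{AB} H.\ Attouch and H.\ Br\'ezis, ``Duality for the sum of convex functions in general Banach spaces'', in \emph{Aspects of Mathematics and its Applications}, Elsevier, pp.~125--133, 1986.

\bibitem{BBWY} H.H.\ Bauschke, J.M.\ Borwein, X.\ Wang, and L.\ Yao, ``The Br\'ezis-Browder Theorem in a general Banach space'', \emph{Journal of Functional Analysis}, vol.~262, pp.~4948--4971, 2012; arXiv:1110.5706.

\bibitem{BS} H.H.\ Bauschke and S.\ Simons, ``Stronger maximal monotonicity properties of linear operators'', \emph{Bulletin of the Australian Mathematical Society}, vol.~60, pp.~163--174, 1999.

\bibitem{BL} J.\ Bergh and J.\ L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer-Verlag, 1976.

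\bibitem{Bot} R.I.\ Bo\c{t}, ``Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator'', arXiv:2609.13906, 2026.

\bibitem{BB75} H.\ Br\'ezis and F.E.\ Browder, ``Nonlinear integral equations and systems of Hammerstein type'', \emph{Advances in Mathematics}, vol.~18, pp.~115--147, 1975.

\bibitem{BB75b} H.\ Br\'ezis and F.E.\ Browder, ``Maximal monotone operators in nonreflexive Banach spaces and nonlinear integral equations of Hammerstein type'', \emph{Bulletin of the AMS}, vol.~81, pp.~82--88, 1975.

\bibitem{BrS} A.\ Brunel and L.\ Sucheston, ``On B-convex Banach spaces'', \emph{Mathematical Systems Theory}, vol.~7, pp.~294--299, 1974.

\bibitem{BIS} R.S.\ Burachik, A.N.\ Iusem, and B.F.\ Svaiter, ``Enlargement of monotone operators with applications to variational inequalities'', \emph{Set-Valued Analysis}, vol.~5, pp.~159--180, 1997.

\bibitem{COR} B.\ Cascales, J.\ Orihuela, and M.\ Ruiz Gal\'an, ``Compactness, optimality, and risk'', in \emph{Computational and Analytical Mathematics}, Springer, pp.~161--218, 2013.

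\bibitem{DO} F.\ Delbaen and J.\ Orihuela, ``On the range of the subdifferential in non reflexive Banach spaces'', \emph{Journal of Functional Analysis}, vol.~281, article 108915, 2021.

\bibitem{Fitz} S.\ Fitzpatrick, ``Representing monotone operators by convex functions'', \emph{Proceedings of the Centre for Mathematical Analysis, Australian National University}, vol.~20, pp.~59--65, 1988.

\bibitem{Gossez} J.-P.\ Gossez, ``On the range of a coercive maximal monotone operator in a nonreflexive Banach space'', \emph{Proceedings of the AMS}, vol.~35, pp.~88--92, 1972.

\bibitem{James} R.C.\ James, ``Weakly compact sets'', \emph{Transactions of the AMS}, vol.~113, pp.~129--140, 1964.

\bibitem{MAS} M.\ Marques Alves and B.F.\ Svaiter, ``Br\o ndsted-Rockafellar property and maximality of monotone operators representable by convex functions in non-reflexive Banach spaces'', \emph{Journal of Convex Analysis}, vol.~15, pp.~693--706, 2008.

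\bibitem{MW} W.B.\ Moors and S.J.\ White, ``James' weak compactness theorem: an exposition'', arXiv:1705.06406, 2017.

\bibitem{ORG} J.\ Orihuela and M.\ Ruiz Gal\'an, ``A coercive James's weak compactness theorem and nonlinear variational problems'', \emph{Nonlinear Analysis}, vol.~75, pp.~598--611, 2012.

\bibitem{Phelps} R.R.\ Phelps, \emph{Convex Functions, Monotone Operators and Differentiability}, 2nd Edition, Springer-Verlag, 1993.

\bibitem{PX} G.\ Pisier and Q.\ Xu, ``Random series in the real interpolation spaces between the spaces $v_p$'', in \emph{Geometrical Aspects of Functional Analysis}, Lecture Notes in Mathematics, vol.~1267, Springer-Verlag, pp.~185--209, 1987.

\bibitem{Pryce} J.D.\ Pryce, ``Weak compactness in locally convex spaces'', \emph{Proceedings of the AMS}, vol.~17, pp.~148--155, 1966.

\bibitem{Ramsey} F.P.\ Ramsey, ``On a problem of formal logic'', \emph{Proceedings of the London Mathematical Society} (2), vol.~30, pp.~264--286, 1930.

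\bibitem{Rock66} R.T.\ Rockafellar, ``Extension of Fenchel's duality theorem for convex functions'', \emph{Duke Mathematical Journal}, vol.~33, pp.~81--89, 1966.

\bibitem{SR} J.\ Saint Raymond, ``Weak compactness and variational characterization of the convexity'', \emph{Mediterranean Journal of Mathematics}, vol.~10, pp.~927--940, 2013.

\bibitem{Simons72} S.\ Simons, ``A convergence theorem with boundary'', \emph{Pacific Journal of Mathematics}, vol.~40, pp.~703--708, 1972.

\bibitem{SZ} S.\ Simons and C.\ Z\u{a}linescu, ``Fenchel duality, Fitzpatrick functions and maximal monotonicity'', \emph{Journal of Nonlinear and Convex Analysis}, vol.~6, pp.~1--22, 2005.

\bibitem{Yang} W.\ Yang, ``Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification'', arXiv:2609.10487, 2026.

\bibitem{Yao} L.\ Yao, ``Characterizations of ultramaximally monotone operators'', arXiv:1401.7428, 2014.

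\end{thebibliography}
\end{document}
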